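\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\zeros}{\mathbf{0}}
\newcommand{\LSC}{\textup{\textbf{(LSC)}}}
\newcommand{\Mn}{\textup{M}$^\natural$}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\gelex}{\ge_{\mathrm{lex}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Ascending Auctions with Frictions:\\ A Short Proof via Fastest Price Directions}
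\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oki and Sato (2026) proposed an ascending auction for markets with strong substitutes valuations and piecewise-linear payment functions. Their main theorem states that the auction reaches the minimum Walrasian equilibrium price vector in finitely many iterations, along directions that are computable in strongly polynomial time from demand and exchange queries. We give a short proof in the same model. The idea is to raise every price as fast as their stability condition permits, subject to a unit speed limit. Finite convergence then follows by averaging: in an infinite run, every late direction would dominate the mean of the directions still to come.

Some change to the auction is necessary. We exhibit a market with two goods and six buyers in which it never terminates if both its direction and its stopping rule are taken as printed. Our main proof keeps the stopping rule and changes the direction. In an appendix we also prove the theorem for the original direction, with shorter steps.
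\end{abstract}

\section{Introduction}
A Walrasian equilibrium assigns indivisible goods to buyers at prices under which everyone obtains a favorite bundle and nothing is left over. For substitutes valuations, an equilibrium exists~\cite{KC1982}, and the ascending auctions of Gul and Stacchetti~\cite{GS2000} and Ausubel~\cite{A2006} find the one with the lowest prices. These auctions repeatedly select a set of over-demanded goods and raise its prices at a common rate.

Taxes and fees create \emph{frictions}: what a buyer pays for a good becomes an increasing function of its price, and this function varies with the buyer and the good. A common rate of increase may then drive all buyers away from one of the selected goods, so the rates must be chosen with care. Alkan~\cite{A1989,A1992} did this for unit-demand buyers. Oki and Sato~\cite{OS2026} treated strong substitutes valuations with multi-unit supplies. They require each price direction to satisfy a \emph{Local Stability Condition} \LSC, which says that a small step does not change the selected set.

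The main theorem of~\cite{OS2026} has three parts: a direction satisfying \LSC{} can be computed in strongly polynomial time (Theorem~4.4 and Algorithm~2 there), the auction terminates (Theorem~3.1), and its output is the minimum equilibrium price vector (Theorem~3.2). The purpose of this paper is to prove all three parts by elementary arguments.

\subsection{Our Contributions}
We keep the model, the oracles, and the auction of~\cite{OS2026}, including its stopping rule. Only the choice among the directions satisfying \LSC{} is different.

\textbf{(1) Minimality from One Inequality.}
When prices change, no buyer takes more units of the goods that became more expensive (Lemma~\ref{lem:mono}). This inequality shows that every nonempty set of goods can still be demanded in excess of its supply at each point of the auction. It also shows that such a point lies below every equilibrium price vector.

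\textbf{(2) The Fastest Direction.}
Among the directions in $[0,1]^M$ that preserve this property, there is a componentwise greatest one, and it satisfies \LSC. We obtain it by minimizing a maximum of affine functions over an orthant. Both claims are read off from the directional derivatives at the minimizer (Theorem~\ref{thm:fastest}).

\textbf{(3) Finite Convergence by Averaging.}
If the auction ran forever, then heading straight for its limit point would eventually be admissible, and hence no faster than the direction actually taken. Since only finitely many directions occur, this is impossible (Section~\ref{sec:finite}). The argument needs neither a potential function nor a classification of events.

\textbf{(4) A Correction.}
Theorem~3.1 of~\cite{OS2026} is false as printed: with their direction and their stopping rule, the auction can zigzag forever (Appendix~\ref{app:example}). One of the two rules must therefore change. The main text changes the direction. Appendix~\ref{app:lex} keeps their direction and recomputes it whenever a demand set or a slope changes, which may be the reading they intended. Thus the theorem is proved under either repair. The main text does not depend on the appendices.

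\subsection{Comparison with Related Literature}
The closest work is~\cite{OS2026}, to which we owe the auction, the condition \LSC, and the idea of deriving strict inequalities from a minimal dual solution. The proof there passes through a decomposition of rank functions, a lexicographic polymatroid sum problem, a perturbation theorem for convex flows, L$^\natural$-convexity, and a four-case analysis of termination. It also imports the existence of a minimum equilibrium from~\cite{FJJT2019,S2022}. None of these is needed for our main theorems, and we use no lemma of~\cite{OS2026}. Apart from the running time, where we too rely on standard polymatroid algorithms, our only external ingredient is a textbook property of \Mn-convex sets (Fact~\ref{fact:sum}).

Balkanski, En, and Faenza~\cite{BEF2024} compute the minimum equilibrium for unit supplies with value oracles. They maintain an allocation along with the prices, using alternating trees and weighted matroid intersection. Finding price directions from the dual of an auxiliary matching problem goes back to Alkan~\cite{A1989}; see also~\cite{DHW2015}. Our logarithmic change of variables comes from this line of work.

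\subsection{Other Related Work}
Our invariant is a multi-unit form of the absence of weakly under-demanded sets, which appears in characterizations of minimum prices for unit-demand buyers~\cite{MT2010,MS2015}. Inequality~\eqref{eq:excess} is the excess-demand condition of~\cite{AAT2013,MS2026}. Lemma~\ref{lem:mono} combines substitutability with the law of aggregate demand; related statements appear in~\cite{SHA2016,GSV2025}. Without frictions, Eickhoff et al.~\cite{ENPRVV} showed that any price vector free of over-demand lies above the minimum equilibrium price vector.

Alaei, Jain, and Malekian~\cite{AJM2010} gave an ascending auction with infinitely many phases, using oscillating utilities, whereas our example has linear payments. Ruling out an accumulation of breakpoints by looking at their limit is a known device for polyhedral dynamics; see, e.g.,~\cite{LOD2026}.

\subsubsection*{Organization of the Paper}
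Section~\ref{sec:prelim} fixes the model and proves two lemmas on demand sets. Section~\ref{sec:auction} states the auction and the theorems, and identifies the output. Section~\ref{sec:direction} constructs the direction, Section~\ref{sec:finite} proves termination, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}
Let $M=\{1,\dots,m\}$. For $x\in\R^M$ and $S\subseteq M$, write $x(S)=\sum_{j\in S}x_j$. The characteristic vector of $S$ is $\chi_S$, with $\chi_j=\chi_{\{j\}}$ and $\chi_0=\zeros$. We put $a^+=\max(a,0)$. The \emph{level sets} of $\alpha\in\R^M$ are the sets $\{j\mid\alpha_j>\theta\}$ with $\theta\ge0$.

\subsection{The Model}
There are $n\ge2$ buyers $i\in N$ and $s_j\ge1$ units of each good $j\in M$; goods with no supply may be deleted. A \emph{bundle} is an integer vector $x$ with $\zeros\le x\le s$. Buyer $i$ has a nondecreasing real valuation $v_i$ on bundles, with $v_i(\zeros)=0$. It is \emph{\Mn-concave}, which is the strong substitutes condition: for all bundles $x,y$ and all $j$ with $x_j>y_j$, there is $k\in\{l\mid x_l<y_l\}\cup\{0\}$ such that
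\begin{equation}\label{eq:exchange}
v_i(x)+v_i(y)\le v_i(x-\chi_j+\chi_k)+v_i(y+\chi_j-\chi_k).
\end{equation}
At price $p_j\ge0$, buyer $i$ pays $q_{ij}(p_j)$ per unit of good $j$. The public function $q_{ij}$ is continuous, strictly increasing, and piecewise linear, with finitely many pieces on each bounded interval. It satisfies $q_{ij}(0)=0$ and attains the value $v_i(\chi_j)$. Its right derivative is $q'_{ij}$. For use in proofs, we set $q_{ij}(a)=a$ for $a<0$.

The \emph{demand set} $D_i(p)$ consists of the bundles $x$ that maximize $v_i(x)-\sum_jq_{ij}(p_j)x_j$. Elements $x=(x_i)_{i\in N}$ of $D(p)=\prod_iD_i(p)$ are called \emph{profiles}. A vector $p\ge\zeros$ is an \emph{equilibrium price vector} if some $x\in D(p)$ satisfies $\sum_ix_i=s$.

The auctioneer has the two oracles of~\cite{ENPRVV,OS2026}. The \emph{demand oracle} returns a minimal bundle of $D_i(p)$. Given $x\in D_i(p)$ and distinct $j,k\in M\cup\{0\}$, the \emph{exchange oracle} returns the largest $a$ with $x-a\chi_j+a\chi_k\in D_i(p)$. Arithmetic operations have unit cost, including the logarithms and exponentials that are also used in~\cite{OS2026}.

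\subsection{Demand Sets}
Let $D$ be the set of maximizers of $v_i(x)-\ip{\pi}{x}$ for some $\pi\in\R^M$. If $x,y\in D$ in~\eqref{eq:exchange}, then both bundles on the right also lie in $D$. A set with this exchange property is called \emph{\Mn-convex}. The first lemma is the greedy principle of Edmonds~\cite{E1970}.

\begin{lemma}\label{lem:greedy}
If $x$ minimizes (maximizes) $\ip{\alpha}{x}$ over $D$, then it minimizes (maximizes) $x(S)$ over $D$ for every level set $S$ of $\alpha$. For $\alpha\ge\zeros$, the converse holds as well.
\end{lemma}
\begin{proof}
Let $x$ be a minimizer, and suppose that $y(S)<x(S)$ for some $y\in D$. Take such a $y$ nearest to $x$ in the $\ell_1$-norm. Choose $j\in S$ with $x_j>y_j$, and $k$ as in~\eqref{eq:exchange}. Then $k\notin S$, since otherwise $y+\chi_j-\chi_k$ would be a nearer choice. Hence $\alpha_k<\alpha_j$, where $\alpha_0=0$, and $x-\chi_j+\chi_k\in D$ is better than $x$, a contradiction. For maximizers, apply this argument to $-D$, which is also \Mn-convex. The converse follows from $\ip{\alpha}{x}=\int_0^\infty x(\{j\mid\alpha_j>\theta\})\,d\theta$.
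\end{proof}

Taking $\alpha=\sum_S\chi_S$, we see that \emph{for any chain of sets $S$, one bundle of $D$ minimizes all the quantities $x(S)$ at once.}

\begin{lemma}\label{lem:local}
For each $p$ and all $h$ sufficiently close to $\zeros$,
\[
D_i(p+h)=\argmin_{x\in D_i(p)}\ \sum_{j\in M}\bigl(q_{ij}(p_j+h_j)-q_{ij}(p_j)\bigr)x_j .
\]
In particular, $D(p+\eta h)=D(p+h)\subseteq D(p)$ for $0<\eta\le1$.
\end{lemma}
\begin{proof}
There are finitely many bundles, so those outside $D_i(p)$ remain suboptimal near $p$. Those inside are tied at $p$, so only the change in payment separates them. For small $h$, this change is positively homogeneous in $h$.
\end{proof}

\begin{fact}[{\cite[Theorem~4.23 and Section~4.7]{M2003}}]\label{fact:sum}
A Minkowski sum of \Mn-convex sets is \Mn-convex. A finite \Mn-convex set $D$ contains every integer vector $z$ such that $\min_{x\in D}x(S)\le z(S)\le\max_{x\in D}x(S)$ for all $S\subseteq M$.
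\end{fact}

\subsection{Over-demandedness}
For a profile $x$ and a set $S\subseteq M$, define
\[
e_x(S)=\sum_{i\in N}x_i(S)-s(S),\qquad \cO(S;p)=\min_{x\in D(p)}e_x(S).
\]
The set $S$ is \emph{over-demanded} at $p$ if $\cO(S;p)>0$. The function $\cO(\cdot\,;p)$ is supermodular. Indeed, a profile $x$ that is minimizing on the chain $S\cap T\subseteq S\cup T$ gives
\[
\cO(S\cap T;p)+\cO(S\cup T;p)=e_x(S)+e_x(T)\ge\cO(S;p)+\cO(T;p).
\]
Hence it has a least maximizer, which we denote by $X(p)$. Let $X=X(p)$ and $\emptyset\ne Y\subseteq X$. Every $x\in D(p)$ that minimizes $e_x(X\setminus Y)$ satisfies
\begin{equation}\label{eq:excess}
e_x(Y)\ge\cO(X;p)-\cO(X\setminus Y;p)\ge1 .
\end{equation}

\section{The Ascending Auction}\label{sec:auction}
\subsection{The Mechanism and the Theorems}
Following~\cite{OS2026}, a direction $d\in\R_+^M$ satisfies the Local Stability Condition at $p$ if
\[
\LSC\qquad X(p+\varepsilon d)=\supp d\quad\text{for all sufficiently small }\varepsilon\ge0 .
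\]
Algorithm~\ref{alg:auction} is their auction. Line~4 stops at the first point where $X(\cdot)$ changes or $d$ violates \LSC; these are their events (a) and (b). As in~\cite{OS2026}, we assume that this point can be detected.

\begin{algorithm}[ht]
\caption{\textsc{Ascending Auction}}\label{alg:auction}
\begin{algorithmic}[1]
\STATE Set $p:=\zeros$.
\STATE Compute $X:=X(p)$. If $X=\emptyset$, output $p$ and stop.
\STATE Compute a direction $d$ satisfying \LSC{} at $p$, by Algorithm~\ref{alg:direction}.
\STATE Set $\lambda:=\sup\{\lambda'\mid X(p+\varepsilon d)=X\text{ for all }\varepsilon\in[0,\lambda')\}$ and $p:=p+\lambda d$. Go to Line~2.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:direction}
The set $X(p)$ and the direction of Algorithm~\ref{alg:direction} are computable in strongly polynomial time from the slopes $q'_{ij}(p_j)$ and the demand and exchange oracles. The direction satisfies \LSC.
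\end{theorem}

\begin{theorem}\label{thm:finite}
Algorithm~\ref{alg:auction} stops after finitely many iterations.
\end{theorem}

\begin{theorem}\label{thm:min}
The output of Algorithm~\ref{alg:auction} is the minimum equilibrium price vector. This holds for any choice of directions satisfying \LSC, and also if shorter steps are taken.
\end{theorem}

We prove Theorem~\ref{thm:min} in this section, Theorem~\ref{thm:direction} in Section~\ref{sec:direction}, and Theorem~\ref{thm:finite} in Section~\ref{sec:finite}.

\subsection{Monotonicity of Demand}
\begin{lemma}\label{lem:mono}
Let $p,\bar p\in\R^M$ and $Z=\{j\mid p_j>\bar p_j\}$. Then $e_x(Z)\le e_{\bar x}(Z)$ for all $x\in D(p)$ and $\bar x\in D(\bar p)$.
\end{lemma}
\begin{proof}
Fix a buyer $i$ and put $\alpha_j=q_{ij}(p_j)-q_{ij}(\bar p_j)$, so that $Z$ is a level set of $\alpha$. For $\tau\in[0,1]$, let $D^\tau$ be her demand set when she pays $q_{ij}(\bar p_j)+\tau\alpha_j$ per unit of good $j$. Finitely many points cut $[0,1]$ into open intervals on which $D^\tau$ is constant. A bundle $y$ demanded on such an interval $(a,b)$ minimizes $\ip{\alpha}{y}$ over $D^a$ and maximizes it over $D^b$. By Lemma~\ref{lem:greedy}, $y^a(Z)\ge y(Z)\ge y^b(Z)$ for all $y^a\in D^a$ and $y^b\in D^b$. Chain these inequalities from $D^0=D_i(\bar p)$ to $D^1=D_i(p)$, and sum over $i$.
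\end{proof}

\subsection{Reaching the Minimum Equilibrium}
Call $p$ \emph{strictly covering} if, for every nonempty $Y\subseteq M$, some $x\in D(p)$ has $e_x(Y)>0$.

\begin{proposition}\label{prop:cover}
\begin{itemize}
\item[\rm(i)] If $p$ is strictly covering and no set is over-demanded at $\bar p$, then $p\le\bar p$.
\item[\rm(ii)] Any run as in Theorem~\ref{thm:min} stays in a bounded set and visits only strictly covering price vectors.
\end{itemize}
\end{proposition}
\begin{proof}
(i) If $Z=\{j\mid p_j>\bar p_j\}$ were nonempty, some $x\in D(p)$ would have $e_x(Z)>0$. By Lemma~\ref{lem:mono}, $Z$ would then be over-demanded at $\bar p$.

(ii) Repeated use of~\eqref{eq:exchange} with $y=\zeros$ gives $v_i(x)\le\sum_jv_i(\chi_j)x_j$. So if $q_{ij}(\bar p_j)\ge v_i(\chi_j)$ for all $i$ and $j$, then everyone demands $\zeros$ at $\bar p$. By (i), this $\bar p$ bounds all strictly covering vectors.

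The vector $\zeros$ is strictly covering, because all $n\ge2$ buyers demand $s$ there. Suppose that an iteration starts at a strictly covering $p$, and let $p'=p+\varepsilon d$ with $0<\varepsilon<\lambda$. Then $X(p')=X=\supp d$. Given a nonempty set $Y$, put
\[
\tilde p=p'+\delta\chi_{X\setminus Y}-\delta\chi_{Y\setminus X}
\]
for a small $\delta>0$, and take $x\in D(\tilde p)\subseteq D(p')$. We apply Lemma~\ref{lem:mono} twice.
\begin{itemize}
\item The vector $\tilde p$ exceeds $p'$ exactly on $X\setminus Y$. So $x$ minimizes $e_x(X\setminus Y)$ over $D(p')$, and~\eqref{eq:excess} gives $e_x(Y\cap X)>0$ unless $Y\cap X=\emptyset$.
\item The vector $p$ exceeds $\tilde p$ exactly on $Y\setminus X$. Since $p$ is strictly covering, $e_x(Y\setminus X)>0$ unless $Y\setminus X=\emptyset$.
\end{itemize}
Adding, we get $e_x(Y)>0$, so $p'$ is strictly covering. In particular $p'\le\bar p$, and hence $\lambda$ is finite. The endpoint $p+\lambda d$ is strictly covering too, since $D(p')\subseteq D(p+\lambda d)$ for $\varepsilon$ close to $\lambda$.
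\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
At the output $p^*$ we have $X(p^*)=\emptyset$, so no set is over-demanded. Moreover, $p^*$ is strictly covering. Thus $\min_xe_x(S)\le0\le\max_xe_x(S)$ over $D(p^*)$ for every $S$. By Fact~\ref{fact:sum}, $s\in\sum_iD_i(p^*)$, so $p^*$ is an equilibrium price vector. No set is over-demanded at any equilibrium price vector $\bar p$, so $p^*\le\bar p$ by Proposition~\ref{prop:cover}(i).
\end{proof}

\section{Computing the Fastest Direction}\label{sec:direction}
Fix $p\ge\zeros$ with $X=X(p)\ne\emptyset$. Put $c_{ij}=\log q'_{ij}(p_j)$ and $B=\{x\in D(p)\mid e_x(X)=\cO(X;p)\}$. For $t\in\R^X$, let $\exp t\in\R_+^M$ have entries $\exp(t_j)$ on $X$ and zero elsewhere. Define
\[
G(t)=\max_{x\in B}g_x(t),\qquad
g_x(t)=-\sum_{j\in X}t_j\,e_x(\{j\})-\sum_{i\in N}\sum_{j\in X}c_{ij}x_{ij}.
\]
This is Ausubel's Lyapunov function~\cite{A2006} for an auxiliary market with prices $t$. The constraint $t\le\zeros$ in Algorithm~\ref{alg:direction} is the speed limit.

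\begin{algorithm}[ht]
\caption{\textsc{Fastest Direction}}\label{alg:direction}
\begin{algorithmic}[1]
\STATE Find the lexicographically smallest minimizer $t^*$ of $G$ on $\{t\in\R^X\mid t\le\zeros\}$.
\STATE Return $d:=\exp t^*$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:fastest}
The vector $t^*$ exists, and $d=\exp t^*$ satisfies \LSC. Moreover, if $\sigma\in[0,1]^M$ and $p+\varepsilon\sigma$ is strictly covering for all small $\varepsilon>0$, then $\sigma\le d$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:fastest}}
We first describe the demand after a small step.

\begin{lemma}\label{lem:step}
Let $t\in\R^X$ and $p'=p+\varepsilon\exp t$, where $\varepsilon>0$ is sufficiently small. Then
\begin{itemize}
\item[\rm(i)] $D(p')=\{x\in B\mid g_x(t)=G(t)\}$;
\item[\rm(ii)] $\cO(S;p')\le\cO(S\cap X;p')$ for every $S\subseteq M$.
\end{itemize}
\end{lemma}
\begin{proof}
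Fix $i$, and let $\alpha_j=\exp(c_{ij}+t_j)$ on $X$ and $\alpha_j=0$ elsewhere. By Lemma~\ref{lem:local}, $D_i(p')$ is the set of minimizers of $\ip{\alpha}{x}$ over $D_i(p)$. By Lemma~\ref{lem:greedy}, this set depends only on the level sets of $\alpha$, the largest of which is $X$. The level sets do not change if we replace $\alpha_j$ by $K+c_{ij}+t_j$ on $X$, for a large constant $K$. So $D_i(p')$ consists of the bundles of $D_i(p)$ that minimize $x(X)$ and, subject to this, $\sum_{j\in X}(c_{ij}+t_j)x_j$. This is (i).

Any $T\supseteq X$ forms a chain with the level sets of $\alpha$. Hence some bundle of $D_i(p')$ minimizes $x(T)$ over $D_i(p)$, and $\cO(T;p')=\cO(T;p)$. Supermodularity now gives (ii):
\[
\cO(S;p')-\cO(S\cap X;p')\le\cO(S\cup X;p')-\cO(X;p')=\cO(S\cup X;p)-\cO(X;p)\le0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fastest}]
\emph{Existence.} Given $t\le\zeros$, let $Y_\theta=\{j\in X\mid t_j<-\theta\}$. Choose $x\in D(p)$ that is minimizing on the chain formed by $X$ and the sets $X\setminus Y_\theta$. Then $x\in B$, and~\eqref{eq:excess} gives
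\begin{equation}\label{eq:coercive}
G(t)\ge g_x(t)\ge\int_0^\infty e_x(Y_\theta)\,d\theta-C\ge\|t\|_\infty-C,
\end{equation}
where $C=\sum_{i,j}|c_{ij}|s_j$. So the minimizers form a nonempty compact set, and $t^*$ exists.

\emph{Stability.} Let $p'=p+\varepsilon d$ with $\varepsilon>0$ small. By Lemma~\ref{lem:step}(i), for each $h\in\R^X$ and small $\eta>0$,
\begin{equation}\label{eq:derivative}
G(t^*+\eta h)-G(t^*)=-\eta\min_{x\in D(p')}\sum_{j\in X}h_j\,e_x(\{j\}).
\end{equation}
Take $h=\chi_S-\chi_X$ with $S\subsetneq X$. The left side is positive, since $t^*+\eta h$ is feasible and lexicographically smaller than $t^*$. As $e_x(X)$ is constant on $D(p')$, we obtain $\cO(S;p')<\cO(X;p')$. Together with Lemma~\ref{lem:step}(ii), this shows that $X$ is the least maximizer of $\cO(\cdot\,;p')$, which is \LSC.

\emph{Maximality.} Let $Y=\{j\mid\sigma_j>d_j\}$. On $Y\cap X$ we have $t^*_j<0$, so the left side of~\eqref{eq:derivative} is nonnegative for $h=\chi_{Y\cap X}$. With Lemma~\ref{lem:step}(ii), this gives $\cO(Y;p')\le\cO(Y\cap X;p')\le0$. The strictly covering vector $p+\varepsilon\sigma$ exceeds $p'$ exactly on $Y$. If $Y$ were nonempty, Lemma~\ref{lem:mono} would give $\cO(Y;p')>0$. Hence $Y=\emptyset$.
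\end{proof}

\begin{remark}
Without frictions, $C=0$ and $G(\zeros)=0$, so~\eqref{eq:coercive} gives $d=\chi_X$. Algorithm~\ref{alg:auction} then reduces to the auctions of~\cite{GS2000,A2006}.
\end{remark}

\subsection{Running Time (Proof of Theorem~\ref{thm:direction})}
What remains is a routine reduction to polymatroid intersection. We use the terminology of~\cite{F2005} and the following results.

\begin{fact}\label{fact:algorithms}
Given value oracles for the set functions, the following can be found in strongly polynomial time:
\begin{itemize}
\item[\rm(i)] the least minimizer of a submodular function~\textup{\cite{S2000}};
\item[\rm(ii)] an integral point of minimum weight in the intersection of the base polytopes of two integral polymatroids, when this intersection is nonempty~\textup{\cite{FRZ1989,FIM2002}}. The point is optimal over the whole intersection.
\end{itemize}
\end{fact}

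\begin{proof}[Proof of Theorem~\ref{thm:direction}]
We first evaluate $\mu_i(S)=\min\{x(S)\mid x\in D_i(p)\}$ with $O(m^2)$ queries. After appending the coordinate $x_0=-x(M)$, the set $D_i(p)$ consists of the integer points of a base polyhedron~\cite[Section~4.7]{M2003}. Start from any demanded bundle. For each $k\in(M\cup\{0\})\setminus S$ in turn, make the largest possible exchange from each $j\in S$ to $k$. Tight sets containing $k$ stay tight during this round, so at its end their intersection is disjoint from $S$. This intersection stays tight afterwards, because only coordinates in $S$ decrease. In the end, the complement of $S$ is a union of tight sets and hence tight, so $x(S)=\mu_i(S)$. Fact~\ref{fact:algorithms}(i) now yields $X$.

The function $\rho_i(Y)=\mu_i(X)-\mu_i(X\setminus Y)$ is a polymatroid rank function on $X$; let $P_i$ be its base polytope. By Lemma~\ref{lem:greedy} and the greedy algorithm,
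\[
-G(t)=\sum_{i\in N}\min_{y_i\in P_i}\sum_{j\in X}(c_{ij}+t_j)y_{ij}-\sum_{j\in X}s_jt_j .
\]
So maximizing $-G$ over $t\le\zeros$ is the Lagrangian dual of the linear program
\[
\text{minimize }\sum_{i,j}c_{ij}y_{ij}\quad\text{subject to}\quad y_i\in P_i\ \ (i\in N),\qquad\sum_iy_{ij}\ge s_j\ \ (j\in X),
\]
which is feasible because $t^*$ exists. Its feasible points are the common bases of two polymatroids on $N\times X$. One is the direct sum of the $\rho_i$. The other gives a nonempty set $A$ the rank $\cO(X;p)+s(\{j\mid(i,j)\in A\text{ for some }i\})$. Fact~\ref{fact:algorithms}(ii) provides an integral optimum $y$.

A base minimizes a linear function exactly when no single exchange improves it. By complementary slackness, the minimizers of $G$ are therefore the vectors $t\le\zeros$ satisfying
\[
t_j=0\ \text{ if }\sum_iy_{ij}>s_j,\qquad\quad c_{ij}+t_j\le c_{ik}+t_k\ \text{ if }y_i-\chi_j+\chi_k\in P_i .
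\]
Membership in $P_i$ is tested by Fact~\ref{fact:algorithms}(i). This system of difference constraints has a nonempty bounded solution set. Hence it has a least solution, which is $t^*$, and the Bellman--Ford algorithm finds it. Theorem~\ref{thm:fastest} gives \LSC.
\end{proof}

\section{Finite Convergence (Proof of Theorem~\ref{thm:finite})}\label{sec:finite}
\begin{proof}
Suppose that the run $p^{k+1}=p^k+\lambda_kd^k$ is infinite; note that $\lambda_k>0$ by \LSC. The prices are nondecreasing and bounded, so they converge to some $p^\infty$. The direction $d^k$ is determined by $D(p^k)$ and the slopes at $p^k$. Hence the $d^k$ range over a finite set of nonzero vectors in $[0,1]^M$. It follows that $T_k=\sum_{l\ge k}\lambda_l$ is finite, and we can form the average
\[
\sigma^k=\frac{p^\infty-p^k}{T_k}=\sum_{l\ge k}\frac{\lambda_l}{T_k}\,d^l\ \in[0,1]^M .
\]
By Lemma~\ref{lem:local} at $p^\infty$, there is $k_0$ such that, for every $k\ge k_0$, the demand sets are constant on the half-open segment $[p^k,p^\infty)$. Since $p^k$ is strictly covering, so is every point of this segment. Theorem~\ref{thm:fastest} gives $\sigma^k\le d^k$.

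Now choose $k\ge k_0$ for which the coordinate sum $d^k(M)$ is smallest. Being an average, $\sigma^k$ satisfies $\sigma^k(M)\ge d^k(M)$, and therefore $\sigma^k=d^k$. So iteration $k$ moves along $[p^k,p^\infty)$, where $X(\cdot)$ is constant. Line~4 then gives $\lambda_k\ge T_k$, which contradicts $T_k=\lambda_k+T_{k+1}>\lambda_k$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}
The proof shows that the auction travels through the strictly covering price vectors as fast as the speed limit allows, and ends at the greatest of them. This vector is the minimum equilibrium price vector, whose existence thus comes as a by-product. An equilibrium allocation at these prices can be recovered by submodular intersection, as described in~\cite[Appendix~B]{OS2026}.

Like~\cite{OS2026}, we prove that the number of iterations is finite but give no polynomial bound. We do not know whether the fastest direction admits one.

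\appendix
\section{Example Illustrating Non-Termination}\label{app:example}
Let $\check D_i(p)$ be the set of minimal bundles in $D_i(p)$; they form the integer bases of a polymatroid. Algorithm~2 of~\cite{OS2026} takes the least minimizer $z\ge\zeros$ of
\[
\cL(z)=\sum_{j\in M}s_jz_j+\sum_{i\in N}\max_{x\in\check D_i(p)}\sum_{j\in M}(1-\gamma c_{ij}-z_j)^+x_j .
\]
(The maximum there is taken over the whole polymatroid, which amounts to taking positive parts.) Here $\gamma>0$ is infinitesimal, meaning that numbers $a+\gamma b$ are compared lexicographically. The algorithm writes $z_j=1+\gamma t_j$ for $j\in X$ and returns $\exp t$. We call this the \emph{lexicographic direction}.

\begin{example}
There are two goods, each with unit supply, and six unit-demand buyers, two of each of the types $\mathsf A$, $\mathsf B$, and $\mathsf C$. Payments are $q_{ij}(p_j)=a_{ij}p_j$, where
\[
(a_{i1},a_{i2})=(4,2)\ \text{ for type }\mathsf A,\qquad(1,1)\ \text{ for type }\mathsf B,\qquad(2,4)\ \text{ for type }\mathsf C.
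\]
The values are $v_i(\chi_1)=a_{i1}$ and $v_i(\chi_2)=2a_{i2}$, and the pair is worth the larger of the two. Put $r=(1,2)-p$, so that good $j$ alone gives utility $a_{ij}r_j$.

While $r_1,r_2>0$, the three types switch from good~2 to good~1 at $r_1/r_2=1/2$, $1$, and $2$, respectively. We have $\cO(\{1,2\};p)=4$, and $\cO(\{j\};p)+1$ is the number of buyers who strictly prefer $j$. Hence
\[
X(p)=\{1,2\}\quad\Longleftrightarrow\quad 1/2\le r_1/r_2\le2 .
\]

Suppose that $r=\beta\,(1,2)$ with $\beta>0$, as at the start. Type $\mathsf A$ is indifferent, and the others demand good~2. Keeping only the terms of type $\mathsf A$ for good~1 and of type $\mathsf B$ for good~2, we get
\begin{align*}
\cL(z)&\ge z_1+2(1-\gamma\log4-z_1)^++z_2+2(1-z_2)^+\\
&=2-\gamma\log4+|z_1-(1-\gamma\log4)|+|z_2-1| .
\end{align*}
Equality holds at $z=(1-\gamma\log4,\,1)$, which is thus the unique minimizer. So the lexicographic direction is $d=(1/4,\,1)$.

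Along $d$, the ratio $r_1/r_2$ increases. Neither stopping event occurs until it reaches $2$, at $\lambda=12\beta/7$, where $r=\frac27\beta\,(2,1)$. Interchanging the two goods and the types $\mathsf A$ and $\mathsf C$ shows that the next direction is $(1,\,1/4)$. It leads to $r=(\frac27)^2\beta\,(1,2)$. The same two steps now repeat forever, so the auction never stops.
\end{example}

The proof of~\cite[Proposition~5.3]{OS2026} uses that $z$ remains the least minimizer of $\cL$ until the iteration ends. In the example, this fails once type $\mathsf B$ switches goods, although \LSC{} still holds. In the same market, Algorithm~\ref{alg:direction} returns $(1/2,\,1)$ and reaches the minimum equilibrium price vector $(1,2)$ in one iteration.

\section{The Lexicographic Direction with Shorter Steps}\label{app:lex}
\begin{theorem}
The lexicographic direction satisfies \LSC. Suppose that Algorithm~\ref{alg:auction} uses it, and takes as $\lambda$ the largest number for which all demand sets and slopes are constant on the open segment from $p$ to $p+\lambda d$. Then it stops after finitely many iterations at the minimum equilibrium price vector.
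\end{theorem}
\begin{proof}
We use the notation of Section~\ref{sec:direction}. For $u\in\R^X$, put
\[
F(u)=\max_{x\in B}f_x(u),\qquad f_x(u)=\sum_{j\in X}s_ju_j+\sum_{i\in N}\sum_{j\in X}(-c_{ij}-u_j)^+x_{ij}.
\]

\emph{Step 1: removing $\gamma$.} Write the least minimizer of $\cL$ as $z=z^0+\gamma z^1$. By Lemma~\ref{lem:greedy}, the $\gamma$-free part of $\cL(z)$ equals, up to a constant,
\[
\sum_{j\in M}s_j(z^0_j-1)^+-\int_0^1\cO(\{j\mid z^0_j>\theta\};p)\,d\theta .
\]
Hence $z^0=1$ on $X$. Let $S=\supp z^0$, and lower $z$ by $\gamma$ on $S\setminus X$. The coefficients $(1-\gamma c_{ij}-z_j)^+$ remain larger outside $S$ than inside, so a profile $x$ attaining the new maxima minimizes $e_x(S)$. Thus $\cL$ increases by at most $\gamma e_x(S\setminus X)\le\gamma(\cO(S;p)-\cO(X;p))\le0$. Since $z$ is least, $S=X$.

For $z^0=\chi_X$, the greedy algorithm fills $M\setminus X$ first. So $\cL(z)$ equals $\gamma F(z^1|_X)$ plus terms independent of $z^1|_X$, and $t=z^1|_X$ is the least minimizer of $F$. Below we use only that $t$ is its lexicographically smallest minimizer. Such a point exists by~\eqref{eq:coercive}, since $F(u)\ge G(\min(u,\zeros))+\sum_js_ju_j^+-2C$.

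\emph{Step 2: stability.} Let $A(u)=\{x\in B\mid g_x(u)=G(u)\}$, the demand after a small step along $\exp u$. Every $x\in A(u)$ attains $F(u)$. Indeed, $x_i$ is minimizing on all level sets of $\alpha_j=\exp(c_{ij}+u_j)$, $j\in X$, and
\[
\sum_{j\in X}(-c_{ij}-u_j)^+x_{ij}=\int_0^1\bigl(x_i(X)-x_i(\{j\in X\mid\alpha_j>\theta\})\bigr)\,\frac{d\theta}{\theta}.
\]
Given $u$, let $t'=t+\eta(u-t)$ with $\eta>0$ so small that $A(t')\subseteq A(t)$. For $x\in A(t')$, the convex function $f_x$ agrees with $F$ at both $t$ and $t'$, and $(F(t'),t')\gelex(F(t),t)$. By convexity,
\begin{equation}\label{eq:certificate}
\text{for every }u\in\R^X,\ \text{some }x\in A(t)\text{ satisfies }\ (f_x(u),u)\gelex(F(t),t).
\end{equation}
Take $u=t-\chi_Y$ with $\emptyset\ne Y\subseteq X$. Then $0<f_x(u)-f_x(t)\le e_x(Y)$. Hence $\cO(X\setminus Y;p')<\cO(X;p')$ at $p'=p+\varepsilon\exp t$, and Lemma~\ref{lem:step}(ii) gives \LSC. In particular, the new steps are no longer than those of Line~4, so Proposition~\ref{prop:cover} and Theorem~\ref{thm:min} apply.

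\emph{Step 3: termination.} Suppose that the run is infinite, with limit $p^\infty$. For large $k$, the slopes at $p^k$ and the set $Z=\supp(p^\infty-p^k)\supseteq X(p^k)$ do not depend on $k$, and $D(p^k)\subseteq D(p^\infty)$. By Lemma~\ref{lem:mono}, $e_x(Z)$ is then constant on $D(p^k)$. If $Y=Z\setminus X(p^k)$ were nonempty, a profile $x\in D(p^k)$ with $e_x(Y)>0$ would give $\cO(X(p^k);p^k)<\cO(Z;p^k)$, which is impossible. So $X(p^k)=Z$, and the set $B$ at $p^k$ is all of $D(p^k)$.

Write $F_k$ and $t^k$ for $F$ and $t$ at $p^k$. By Lemma~\ref{lem:local}, the profiles demanded during iteration $k$ belong to $D(p^{k+1})$. Thus~\eqref{eq:certificate} with $u=t^{k+1}$ gives
\[
\bigl(F_{k+1}(t^{k+1}),t^{k+1}\bigr)\gelex\bigl(F_k(t^k),t^k\bigr).
\]
These pairs take finitely many values, so $t^k$ is eventually constant. The prices then approach $p^\infty$ along a line, on which the demand sets and slopes are constant just before $p^\infty$. Some iteration therefore reaches $p^\infty$, a contradiction.
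\end{proof}

\end{document}
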